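\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\meff}{m_{\mathrm{eff}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
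\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{The Effective Mass of a Sliding Charge Density Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective mass, defined through the Drude weight, of a one-dimensional gas of spinless electrons coupled to quantized phonons. For short-range coupling and small phonon frequency it is given, at every density and uniformly in the volume, by an explicit formula. At high density this formula reduces to the prediction of Fr\"ohlich \cite{Fro} and of Lee, Rice and Anderson \cite{LRA}.
\end{abstract}

\maketitle

\section{Introduction}

A charge density wave is a periodic modulation of a one-dimensional electron gas, sustained by the lattice distortion that it induces \cite{Fro,Pei}. For $N$ spinless fermions on the ring $\T=\R/L\Z$, subject to a constant vector potential $a$, the Hamiltonian of the Peierls--Fr\"ohlich model is
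\begin{equation}\label{eq:H}
H_N(a)=\sum_{j=1}^N\Big[(-i\partial_j-a)^2-\mu+u(x_j)\Big]+\int_\T b^*(x)b(x)\,dx ,
\end{equation}
where $\mu$ is the chemical potential and
\begin{equation}
u=v_r*\varphi,\qquad \varphi=b+b^*,\qquad [b(x),b^*(y)]=\eps\,\delta(x-y).
\end{equation}
Here $v_r(x)=r^{-1}v(x/r)$ for a fixed even function $0\le v\in C_c^\infty(-1,1)$ with $\int v=1$. The parameter $0<r\le1$ is the range of the coupling and plays the role of a Debye cutoff. The coupling constant has been absorbed into the units, in which the bare mass is $1/2$ and the phonon frequency is $\eps>0$.

Fr\"ohlich \cite{Fro} argued in 1954 that the wave can slide without resistance, so that the system is a perfect conductor despite the gap in its electronic spectrum. Since the lattice distortion has to move along, the carriers are heavy. Lee, Rice and Anderson \cite{LRA} computed their mass in mean-field theory and found
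\begin{equation}\label{eq:LRA}
\frac{\meff}{m_{\rm bare}}=1+\frac{4\Delta^2}{\lambda\,\eps^2},
\end{equation}
where $2\Delta$ is the gap and $\lambda$ the dimensionless coupling constant. We refer to \cite{Gru} for the role of this formula in the theory of quasi-one-dimensional conductors.

Most rigorous work treats the phonons classically. The static problem is solved by a one-gap potential \cite{Bel} (see also \cite{BGK}), and small oscillations in a related integrable model are studied in \cite{DK}. For the Peierls instability on the lattice see \cite{BGM,KL,Mas}. With quantized phonons, Luttinger liquid behavior is known at weak coupling \cite{BGL}. For a \emph{single} electron in three dimensions, the analogue of \eqref{eq:LRA} is the Landau--Pekar formula \cite{LP}, proved by Brooks \cite{Bro} after earlier lower bounds on the mass in \cite{BMSV,LS}, among others. To our knowledge, the derivation of the Fr\"ohlich mass from the quantum Hamiltonian at positive density has remained open, even as regards its order of magnitude $\eps^{-2}$.

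The difficulty lies in the thermodynamic limit. The mass is read off from a variation of the ground state energy of order $\eps^2/L$, while the zero-point correction to this energy is of order $\eps L$. One expects neither a spectral gap nor long-range order, so the wave has no global position around which to expand. Moreover, a fraction $\eps^2$ of electrons moving independently of the wave would already change the answer.

In this paper, we prove that $\meff\approx M(n)\eps^{-2}$ at every density $n$, uniformly in $L$, with an explicit function $M$. We assign a \emph{local} position to the phonon field, and show that the electrons are locked to it up to a probability smaller than any power of $\eps$. This gives the lower bound on the mass. The upper bound is obtained by boosting the electrons in the path integral.

\subsection{Structure of the paper}
In Section \ref{sec:results} we define the effective mass, describe the classical wave and its local position, and state our main result, Theorem \ref{thm:main}. Section \ref{sec:local} contains estimates on low-energy states that are uniform in the volume. They are used in Section \ref{sec:proof} to prove the theorems. Two lemmas that involve only classical fields are proved in Appendices \ref{app:classical} and \ref{app:static}.

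\section{Main Results}\label{sec:results}

\subsection{Preliminaries}\label{sec:prel}
We work in the Schr\"odinger representation. Thus $\varphi$ is white noise of variance $\eps$ on $\T$, and $\int b^*b$ has the quadratic form $\eps^2\|\nabla_\varphi\Phi\|^2$, with $\nabla_\varphi$ the $L^2(\T)$-gradient. We write $\varphi(f)=\int f\varphi$, and $N_I$ for the number of electrons in $I$. Expectations and the electron density in a normalized state $\Phi$ are denoted by $\langle\,\cdot\,\rangle_\Phi$ and $\rho_\Phi$. Constants $c,C>0$ depend only on $v$ and $\mu$, while $C_r$ may also depend on $r$.

Let $E_N(a)=\inf\spec H_N(a)$, and put $a_N=0$ for odd $N$ and $a_N=\pi/L$ for even $N$. A gauge transformation and multiplication by $\prod_{i<j}\operatorname{sgn}\sin(\pi(x_i-x_j)/L)$ turn $H_N(a_N+a)$ into the operator \eqref{eq:H} acting on symmetric periodic functions that vanish when two particles meet \cite{Gir}. At $a=0$ its semigroup improves positivity, and $E_N(a_N+a)\ge E_N(a_N)$ by the diamagnetic inequality. The spectrum below $E_N(a_N)+\eps$ is discrete, since the operator is a norm resolvent limit of operators in which only finitely many phonon modes are coupled. Hence $E_N(a_N)$ is a simple isolated eigenvalue, and $E_N$ is analytic near $a_N$.

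As $E_N(a)\ge c(N-1)^3L^{-2}-C_rN^2$, there is an $N$ that minimizes $E_N(a_N)$. \emph{From now on $N$ is any such minimizer.} We denote the minimum by $E$ and the normalized ground state by $\Psi$. We let $H=\bigoplus_{N'\ge0}H_{N'}(a_N)$, with $a_N$ gauged into a periodic or antiperiodic boundary condition. Then
\begin{equation}\label{eq:HE}
H\ge E\quad\text{on the whole Fock space.}
\end{equation}
Following Kohn \cite{Koh}, we define the effective mass by
\begin{equation}\label{eq:mass}
E_N(a_N+a)=E+\frac{Na^2}{2\meff}+o(a^2)\qquad(a\to0).
\end{equation}
The Drude weight is $N/(L\meff)$.

Let $\PP$ and $\EE$ refer to the translation invariant law $|\Psi|^2$ of $(x_1,\dots,x_N,\varphi)$. For real, bounded, symmetric functions $G$ that are Lipschitz in the $x_j$ and along $L^2$-directions in $\varphi$, the eigenvalue equation gives
\begin{equation}\label{eq:gs}
\langle G\Psi,(H-E)G\Psi\rangle=\EE\,\cD(G),\qquad \cD(G):=\sum_j|\partial_jG|^2+\eps^2\|\nabla_\varphi G\|_2^2 .
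\end{equation}
For $Y$ in the same class, the trial state $e^{iaY}\Psi$ yields, since $\Psi$ is real,
\begin{equation}\label{eq:var}
\frac{N}{2\meff}\le\EE\Big[\sum_j(1-\partial_jY)^2+\eps^2\|\nabla_\varphi Y\|_2^2\Big].
\end{equation}

\subsection{The classical wave}
For $n>0$ let
\begin{equation}\label{eq:wave}
\rho_n(x)=\sum_{j\in\Z}\frac1{4\cosh^2\big(\frac12(x-j/n)\big)},\qquad u_n=-2\rho_n .
\end{equation}
This is a Lam\'e potential: writing $h_u=-\partial^2+u$, the spectrum of $h_{u_n}$ is of the form $\Sigma=[e_0,e_1]\cup[e_2,\infty)$. With $Q_n(t)=(t-e_0)(t-e_1)(t-e_2)$, the chemical potential that corresponds to the density $n$ is
\begin{equation}\label{eq:mu}
\mu_n=e_1+\frac1\pi\int_{e_1}^{e_2}\!\!\int_{e_0}^{e_1}\Big|\frac{Q_n(t)}{Q_n(t')}\Big|^{1/2}\frac{dt'\,dt}{t-t'} .
\end{equation}
We shall see in Appendix \ref{app:classical} that $e_1<\mu_n<e_2$. Unless stated otherwise, $\mu=\mu_n$.

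For a bounded interval $W$, let $h_u^W$ be the Dirichlet realization of $h_u$ on $W$, let $P_u^W=\one(h_u^W\le\mu)$, and let $\rho_u^W$ be the density of $P_u^W$. Since $|f(x)|^2\le\|f\|_2\|f'\|_2$ for $f$ in the range of $P^W_u$,
\begin{equation}\label{eq:dens}
\|\rho_u^W\|_\infty^2\le|\mu|+\|u\|_{L^\infty(W)} .
\end{equation}
The same holds for $W=\R$. The classical energies are
\[
\E_W(u)=-\Tr(h^W_u-\mu)_-,\qquad \F_W(\varphi)=\E_W(v_r*\varphi)+\frac14\int_W\varphi^2 .
\]
Here we also allow $r=0$, with $v_0*\varphi=\varphi$. We define the set $\cC(r,B)$ of classical ground states to consist of all real, uniformly locally square integrable $\varphi$ on $\R$ such that
\begin{equation}\label{eq:cgs}
\F_W(\varphi+f)\ge\F_W(\varphi)-B(1+\|f\|_\infty)/d
\end{equation}
for all $W$, all $d\ge2$ and all real $f\in C_c^\infty(W)$ with $\dist(\supp f,\partial W)\ge d$.

Given a small $\delta>0$, we measure the distance of $u$ from the translates of $u_n$ near a point $s$ by
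\begin{equation}
D_s(u)=\min_{X}\|u(s+\cdot)-u_n(\cdot-X)\|_{C^1[-1/\delta,1/\delta]} .
\end{equation}
The next lemma extends the one-gap solution of \cite{Bel} to ground states that are not assumed to be periodic or free of defects. It is proved in Appendix \ref{app:classical}.

\begin{lem}\label{lem:classical}
{\rm(a)} Every $\varphi\in\cC(r,B)$ satisfies $\|\varphi\|_{C^{1,1/2}(\R)}\le C$, independently of $r$ and $B$.

{\rm(b)} For all $B,\delta>0$ there is $r_0>0$ such that $D_s(\varphi)\le\delta/2$ and $D_s(v_r*\varphi)\le\delta/2$ whenever $r\le r_0$, $\varphi\in\cC(r,B)$ and $s\in\R$.
\end{lem}

The mass will be expressed in terms of
\begin{equation}\label{eq:M}
M(n)=\frac12\int_0^{1/n}u_n'(x)^2\,dx=64\pi^6n^5\sum_{j\ge1}\frac{j^4}{\sinh^2(2\pi^2nj)} ,
\end{equation}
where the second form follows by Poisson summation.

\subsection{Local position of the field and of the electrons}\label{sec:position}
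We define the position of the field by $L^2$-projection onto the manifold of minimizers, as is done for a single classical polaron in \cite[Section 2]{FRS}, but we do so separately on each period. If $D_s(u)\le3\delta$ and $\delta$ is small, the function
\[
X\mapsto\int_0^{1/n}|u(s+x)-u_n(x-X)|^2dx
\]
has a unique minimizer $X_s(u)\in\R/n^{-1}\Z$, because the translates of $u_n$ form a smooth embedded circle in $L^2(0,1/n)$. By the implicit function theorem, $X_s$ is continuous in $s$ and smooth in $u$, with
\begin{equation}\label{eq:gradX}
\nabla_uX_s=\frac{\one_{[s,s+1/n]}\,u_n'(\cdot-s-X_s)}{\int_0^{1/n}u(s+x)u_n''(x-X_s)\,dx},
\qquad \|\nabla_uX_s\|_2^2\le\frac{1+C\delta}{2M(n)} .
\end{equation}

Let $\ell\ge\ell_0$ be two lengths and $\theta_*$ a real constant. For $J_y=[y-4\ell,y+4\ell]$ put $\overline D_y=\max_{s\in J_y}D_s$. If $\overline D_y(u)\le3\delta$, the phase of the field near $y$ is
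\begin{equation}
\Theta_y(u)=\theta_*+\frac n{2\ell}\int_{y-\ell}^{y+\ell}X_s(u)\,ds\ \in\R/\Z ,
\end{equation}
where $s\mapsto X_s$ is lifted continuously to $\R$.

For the electrons, let $\chi_0$ vanish on $(-\infty,-\ell_0]$, equal $1$ on $[\ell_0,\infty)$ and be linear in between. Put $\chi=(2\ell)^{-1}\int_{-\ell}^\ell\chi_0(\cdot-s)\,ds$, so that $0\le\chi'\le(2\ell)^{-1}\one_{[-2\ell,2\ell]}$. The phase of the electrons near $y$ is the smoothed counting function
\begin{equation}
S_y=\sum_j\chi(x_j-y)\ \in\R/\Z .
\end{equation}
It involves only the electrons in $[y-2\ell,y+2\ell]$, and hence makes sense on a large ring. We write $|t|_\Z=\dist(t,\Z)$. The following lemma, proved in Appendix \ref{app:static}, says that the two phases agree for the Fermi sea in a frozen field. It is a local form of the description of polarization modulo an integer in \cite{KSV,Res}.

\begin{lem}\label{lem:static}
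There are $\kappa,\ell_0,\delta_0>0$ and $\theta_*$, depending only on $n$, with the following property. If $\delta\le\delta_0$, $\ell\ge1/\delta$ and $\overline D_y(u)\le2\delta$, then there is an interval $W$ with $(y-3\ell,y+3\ell)\subset W\subset J_y$ such that
\[
\dist(\mu,\spec h_u^W)\ge\kappa,\qquad
\Big|\int_W\chi(x-y)\rho^W_u(x)\,dx-\Theta_y(u)\Big|_\Z\le\frac1{20} .
\]
\end{lem}

We fix these constants. When $\dist(\mu,\spec h^W_u)\ge\kappa$, the second quantization $d\Gamma(h_u^W-\mu)$ has a unique ground state $\Xi$ and a gap of at least $\kappa$. The analogue of \eqref{eq:gs} then gives, for real Lipschitz $f$,
\begin{equation}\label{eq:variance}
\Var_\Xi\Big(\sum_jf(x_j)\Big)\le\frac1\kappa\int_W|f'|^2\rho_u^W .
\end{equation}

\subsection{Asymptotics of the effective mass}
Our main result is the following. Its proof is given in Section \ref{sec:proof}.

\begin{theo}\label{thm:main}
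Let $n>0$ and $\mu=\mu_n$. For every $\delta>0$ there is $r_0>0$, and for every $0<r\le r_0$ there is $\eps_0>0$, such that
\begin{equation}\label{eq:main}
\Big|\frac NL-n\Big|\le\delta\qquad\text{and}\qquad\big|\eps^2\meff-M(n)\big|\le\delta
\end{equation}
for all $\eps\le\eps_0$ and all $L\ge1/\eps$.
\end{theo}

In particular, the thermodynamic limit may be taken first. The Drude weight is then asymptotic to $n\eps^2/M(n)$ as $\eps\to0$, followed by $r\to0$. Perfect conductivity itself requires no small parameter.

\begin{theo}\label{thm:drude}
Let $\mu>0$ be arbitrary and $0<r\le1$. There are $L_0$ and $C_r$ such that $N/L\ge1/C_r$ and $\frac12\le\meff\le\frac12+C_r\eps^{-2}$ for all $\eps>0$ and $L\ge L_0$. Hence the Drude weight stays positive as $L\to\infty$.
\end{theo}

\begin{rem}[High and low density]
As $n\to\infty$ the wave becomes sinusoidal, the gap is $2\Delta=e_2-e_1\sim16\pi^2n^2e^{-1/\lambda}$ with $\lambda=(2\pi^2n)^{-1}$, and the term $j=1$ dominates \eqref{eq:M}. Thus $2M(n)\sim4\Delta^2/\lambda$, which is the leading term of \eqref{eq:LRA}. As $n\to0$ the wave becomes a chain of separate polarons, and $M(n)\to1/15$, the one-dimensional Landau--Pekar constant.
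\end{rem}

\begin{rem}[Order of the limits]
For fixed small $r$, Theorem \ref{thm:main} determines the order $\eps^{-2}$ of the mass, and its coefficient up to $\delta$. We do not claim that $\eps^2\meff$ converges at fixed $r$, nor that $\eps_0$ is uniform in $r$.
\end{rem}

\section{Local Structure of Low-Energy States}\label{sec:local}

All estimates in this section come from modifying a state locally and applying \eqref{eq:HE}. The value of $E$ is never needed.

\subsection{Two local comparisons}
Both lemmas use localization in Fock space, as in \cite{DG,Lew}. For $y\in\T$, let $0<\omega\le\frac12$ be a smooth function on $\T$ that is comparable to $e^{-2\dist(\cdot,y)}$ and satisfies $|\omega'|+|\omega''|\le C\omega$, uniformly in $L\ge4$. We abbreviate $N(x)=N_{[x-1,x+1]}$.

\begin{lem}\label{lem:apriori}
For arbitrary $\mu$, all $\eps>0$ and every interval $I$ of length one,
\begin{equation}\label{eq:apriori}
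N_I^3+\int_Ib^*b\le C_r(H-E+1).
\end{equation}
Moreover, with constants independent of $r$,
\begin{equation}\label{eq:apriori2}
H-E\ge\int_\T\omega(x)\big(cN(x)^3-C\big)dx+\sum_j\omega(x_j)u(x_j).
\end{equation}
\end{lem}

\begin{proof}
Let $q=\sqrt{1-\omega}$, and let $\psi(x)$ be the electron annihilation operator. For every $\Phi$, localization gives a mixed state whose normal ordered expectations are those of $\Phi$ with $\psi$ and $b$ replaced by $q\psi$ and $qb$. Its energy is at least $E$. Subtracting it from $\langle H\rangle_\Phi$, we find
\begin{equation}\label{eq:loc}
H-E\ge\sum_j\big[-\partial_j\,\omega(x_j)\,\partial_j+(qq''-\mu\omega)(x_j)\big]+\int\omega\,b^*b+\int\tilde\sigma\varphi ,
\end{equation}
where
\[
0\le\tilde\sigma(x):=\sum_j\big(1-q(x_j)^2q(x)\big)v_r(x-x_j)\le C_r\,\omega(x)N(x).
\]
The Neumann kinetic energy of $k$ fermions in an interval of length two is at least $c(k-1)_+^3$. Since $\omega(x')\ge c\int_{|x-x'|\le1}\omega(x)\,dx$ and $|qq''|\le C\omega$, the sum in \eqref{eq:loc} is at least $\int\omega(x)(cN(x)^3-C)\,dx$. Completing the square gives
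\[
\frac12\int\omega\, b^*b+\int\tilde\sigma\varphi\ge-2\int\frac{\tilde\sigma^2}\omega\ge-C_r\int\omega(x)N(x)^2dx .
\]
Taking $y\in I$ proves \eqref{eq:apriori}. Localizing only the electrons gives \eqref{eq:apriori2}.
\end{proof}

For real $f$ we shall combine \eqref{eq:apriori} with the elementary bound
\begin{equation}\label{eq:field}
\varphi(f)^2\le4b^*(f)b(f)+2\eps\|f\|_2^2 .
\end{equation}

The second comparison exchanges the electrons in an interval with those of an auxiliary Fermi sea.

\begin{lem}\label{lem:exchange}
Let $W\subset\T$ be an interval, and let $J\ne\emptyset$ be the set of its points at distance at least $d$ from $\partial W$. Let $u_0\in L^\infty(W)$, and let $f$ be real and smooth with $\supp(v_r*f)\subset J$. Put $u_1=u_0+v_r*f$. Suppose that $\Phi$ is normalized and supported in $\{\|u-u_0\|_{L^\infty(W)}\le\eta\}$. Then there is a mixed state $\Lambda$ of electrons on $W$, in which the electrons in $J$ have the same distribution as in $\Phi$, such that
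\begin{multline}\label{eq:exchange}
\Tr\big[d\Gamma(h_{u_0}^W-\mu)\Lambda\big]\le\langle H-E\rangle_\Phi+\E_W(u_1)+\tfrac12\langle\varphi(f)\rangle_\Phi+\tfrac14\|f\|_2^2\\
+\int_W\big(\eta+3d^{-2}\one_{W\setminus J}\big)\big(\rho_\Phi+\rho^W_{u_1}\big).
\end{multline}
\end{lem}

\begin{proof}
We place the boundary condition of the ring outside $W$. Let $\Xi_1$ be the Slater determinant of $P^W_{u_1}$. We regard $\Phi\otimes\Xi_1$ as a state of the phonons and of fermions with one-body space $L^2(\T)\oplus L^2(W)$.

Let $\alpha$ equal $\pi/2$ on $J$, vanish outside $W$ and be linear in between. Let $U_\pm$ rotate the two components at the point $x$ by the angle $\pm\alpha(x)$. These unitaries preserve the form domain, as $\alpha=0$ on $\partial W$. Define $\Phi_\pm$ by applying to $\Phi\otimes\Xi_1$ the second quantization of $U_\pm$ and the Weyl operator that shifts $b$ by $f/2$.

We compute the expectation of $H\otimes1+1\otimes d\Gamma(h^W_{u_0}-\mu)$ in $\Phi_\pm$ and average over the two signs. This removes all terms that are off-diagonal in the two components. The phonon energy changes by $\frac12\langle\varphi(f)\rangle_\Phi+\frac14\|f\|_2^2$, and the kinetic energy by $\int\alpha'^2(\rho_\Phi+\rho^W_{u_1})$. Since $\sin^2\alpha=1$ on the support of $v_r*f$, the potentials acting on $\Phi$ and on $\Xi_1$ become
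\[
u+(u_0-u)\sin^2\alpha\qquad\text{and}\qquad u_1+(u-u_0)\sin^2\alpha ,
\]
respectively. The averaged expectation is therefore at most $E$ plus the right side of \eqref{eq:exchange}. Now use $H\otimes1\ge E$, and let $\Lambda$ be the average of the restrictions of $\Phi_\pm$ to the second factor. On $J$ the rotation interchanges the two components, which gives the claim about the distribution.
\end{proof}

\subsection{Concentration of the field}
From now on $L\ge1/\eps$. We write $O(\eps^\infty)$ for a quantity that is $O(\eps^k)$ as $\eps\to0$ for every $k$, uniformly in $L$, with all other parameters fixed.

We extend fields periodically to $\R$ and view them as elements of the Hilbert space $\cX$ of distributions with norm $\|\varphi\|_\cX=\|\varphi/\cosh\|_{H^{-1}(\R)}$. We have
\begin{equation}\label{eq:X}
\|f\|_\cX\le C\|f\|_{L^2(\T)},\qquad |u(x)|+|u'(x)|\le C_re^{|x|}\|\varphi\|_\cX .
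\end{equation}

\begin{prop}\label{prop:field}
There is a constant $B$, independent of $r$, and for each $0<r\le1$ a non-empty set $\cM_r\subset\cC(r,B)$, such that for every $\eta>0$
\[
\PP\big(\dist_\cX(\varphi,\cM_r)\ge\eta\big)=O(\eps^\infty).
\]
\end{prop}

\begin{proof}
Let $\cM_r$ be the set of all $\varphi_0\in\cX$ for which there are $\eps_k\to0$, $L_k\ge1/\eps_k$, $\eta_k\to0$ and normalized states $\Phi_k$, supported in $\{\|\varphi-\varphi_0\|_\cX\le\eta_k\}$, with $\langle H-E\rangle_{\Phi_k}\to0$.

\emph{Step 1: $\cM_r\subset\cC(r,B)$.} Let $\varphi_0\in\cM_r$. For $f\in C_c^\infty(\R)$ we have $\langle\varphi(f)\rangle_{\Phi_k}\to\varphi_0(f)$. By \eqref{eq:apriori} and \eqref{eq:field}, $\varphi_0$ is uniformly locally square integrable, so $u_0=v_r*\varphi_0$ is bounded.

Let $W,d,f$ be as in \eqref{eq:cgs}, and apply Lemma \ref{lem:exchange} to $\Phi_k$ with $d/2$ in place of $d$. The left side of \eqref{eq:exchange} is at least $\E_W(u_0)$. Letting $k\to\infty$ and using \eqref{eq:X}, we obtain
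\begin{equation}\label{eq:limit}
\F_W(\varphi_0+f)-\F_W(\varphi_0)\ge-\frac Cd\Big(\|\rho^W_{u_1}\|_\infty+\sup_{|I|=1}\limsup_{k\to\infty}\langle N_I\rangle_{\Phi_k}\Big).
\end{equation}
By \eqref{eq:dens} and \eqref{eq:apriori}, $\varphi_0\in\cC(r,C_r)$. Lemma \ref{lem:classical}(a) now gives $\|u_0\|_\infty\le C$.

We insert this into \eqref{eq:apriori2}. By \eqref{eq:X}, \eqref{eq:apriori} and the decay of $\omega$, replacing $u$ by $u_0$ there changes the expectation in $\Phi_k$ by $o(1)$. It follows that $\limsup_k\langle N_I\rangle_{\Phi_k}\le C$ for every $I$. Thus \eqref{eq:limit} gives \eqref{eq:cgs} with $B$ independent of $r$.

\emph{Step 2: coercivity.} We claim that for every $\eta>0$ there is $c_{r,\eta}>0$ such that, for small $\eps$,
\begin{equation}\label{eq:coercive}
\langle H-E\rangle_\Phi\ge c_{r,\eta}\quad\text{if $\Phi$ is supported in }\{\dist_\cX(\varphi,\cM_r)\ge\eta/2\}.
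\end{equation}
(The distance to the empty set is infinite, so this also shows $\cM_r\neq\emptyset$.) Suppose that a sequence $\Phi_k$, with $\eps_k\to0$, violates the claim. The map $f\mapsto f/\cosh(\cdot/2)$ from $L^2(\T)$ to $H^{-3/4}(\R)$ has a Hilbert--Schmidt norm that is bounded uniformly in $L$. Summing \eqref{eq:field} over an orthonormal basis and using \eqref{eq:apriori}, we get
\[
\big\langle\|\varphi/\cosh(\cdot/2)\|^2_{H^{-3/4}}\big\rangle_{\Phi_k}\le C_r .
\]
The laws of $\varphi$ in the states $\Phi_k$ are therefore tight in $\cX$. Pass to a weakly convergent subsequence and take $\varphi_0$ in the support of the limit. Then $\dist_\cX(\varphi_0,\cM_r)\ge\eta/2$.

For $\tau>0$, let $G^2+\tilde G^2=1$ be a smooth partition of unity in the variable $\|\varphi-\varphi_0\|_\cX$, with $G=1$ on $[0,\tau]$ and $G=0$ on $[2\tau,\infty)$. The IMS formula, \eqref{eq:HE} and \eqref{eq:X} give
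\[
\langle G\Phi_k,(H-E)G\Phi_k\rangle\le\langle H-E\rangle_{\Phi_k}+C\eps_k^2\tau^{-2}\to0,
\]
while $\liminf_k\|G\Phi_k\|>0$. A diagonal sequence with $\tau\to0$ shows that $\varphi_0\in\cM_r$, a contradiction.

\emph{Step 3: iteration.} Let $0\le G_0,\dots,G_k\le1$ be smooth functions of $\dist_\cX(\varphi,\cM_r)$ that vanish on $[0,\eta/2]$, equal $1$ on $[\eta,\infty)$, and satisfy $G_i=1$ on $\supp G_{i+1}$. By \eqref{eq:coercive} and \eqref{eq:gs},
\[
c_{r,\eta}\,\EE G_{i+1}^2\le\EE\,\cD(G_{i+1})\le C_{k,\eta}\,\eps^2\,\EE G_i^2 .
\]
Hence $\EE G_k^2=O(\eps^{2k})$.
\end{proof}

\subsection{Locking of the electrons}
We now fix a small $\delta\le\delta_0$, and then $r\le r_0$ as in Lemma \ref{lem:classical}(b), with $B$ from Proposition \ref{prop:field}. In the definitions of Section \ref{sec:position} we take
\[
\ell=\eps^{-1/4}.
\]
By \eqref{eq:X}, we have $\max_{|s|\le1}D_s(u)<\delta$ if $\varphi$ is close enough to $\cM_r$. Proposition \ref{prop:field}, translation invariance and a union bound give
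\begin{equation}\label{eq:goodfield}
\PP\big(\overline D_y(u)\ge\delta\big)=O(\eps^\infty).
\end{equation}
Let $0\le\zeta_y\le1$ be a fixed smooth function of $\overline D_y(u)$ that equals $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$. Then $\|\nabla_\varphi\zeta_y\|_2\le C_r/\delta$. On the support of $\zeta_y$, \eqref{eq:gradX} gives $\|\nabla_\varphi\Theta_y\|_2\le C$. We define
\[
Z_y=S_y-\Theta_y(u),\qquad \cA_y=\big\{\overline D_y(u)<\delta,\ |Z_y|_\Z<\tfrac14\big\}.
\]

\begin{prop}\label{prop:lock}
$\EE\big[(1+N_{J_y})\one_{\cA_y^c}\big]=O(\eps^\infty)$.
\end{prop}

\begin{proof}
We first show that, for small $\eps$,
\begin{equation}\label{eq:lockgap}
\langle H-E\rangle_\Phi\ge\kappa/4\quad\text{if $\Phi$ is supported in }\big\{\overline D_y(u)\le2\delta,\ |Z_y|_\Z\ge\tfrac18\big\}.
\end{equation}
Take a grid of spacing $\ell^{-2}$ in $J_y$. With a product partition of unity, localize each of the $O(\ell^3)$ values of $u$ on the grid to an interval of length $\ell^{-2}$. The IMS error is at most $C_r\eps^2\ell^3\ell^4=C_r\eps^{1/4}$. On the support of $\Phi$ we have $|u'|\le C$ on $J_y$. Each localized piece is therefore supported in $\{\|u-u_0\|_{L^\infty(J_y)}\le C\ell^{-2}\}$ for some fixed $u_0$ with $\overline D_y(u_0)\le2\delta$. It suffices to prove the lower bound $\kappa/2$ for such a piece, which we normalize and call $\Phi$ again.

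Let $W$ be the interval given by Lemma \ref{lem:static} for $u_0$, and let $\Xi$ be the ground state of $d\Gamma(h^W_{u_0}-\mu)$. On the support of $\Phi$ we have $|\Theta_y(u)-\Theta_y(u_0)|_\Z\le C\ell^{-2}$, and hence
\begin{equation}\label{eq:event}
\Big|S_y-\int_W\chi(x-y)\rho^W_{u_0}(x)\,dx\Big|_\Z\ge\frac1{20}.
\end{equation}
Apply Lemma \ref{lem:exchange} with $f=0$ and $d=\ell$. The event \eqref{eq:event} depends only on the electrons in $[y-2\ell,y+2\ell]\subset J$, so it has probability one in $\Lambda$. In $\Xi$ its probability is at most $C/\ell$, by \eqref{eq:variance} and Chebyshev's inequality. Thus $\langle\Xi,\Lambda\Xi\rangle\le C/\ell$, and \eqref{eq:exchange} and \eqref{eq:apriori} give
\[
\kappa(1-C/\ell)\le\langle H-E\rangle_\Phi+C_r\ell^{-1}\big(1+\langle H-E\rangle_\Phi\big).
\]
This proves \eqref{eq:lockgap}.

Now choose smooth functions $0\le\xi_0,\dots,\xi_k\le1$ on $\R/\Z$ that vanish for $|t|_\Z\le\frac18$, equal $1$ for $|t|_\Z\ge\frac14$, and satisfy $\xi_i=1$ on $\supp\xi_{i+1}$. Put $G_i=\zeta_y\xi_i(Z_y)$ and $d_i=\EE\,\cD(G_i)$. By \eqref{eq:gs}, \eqref{eq:lockgap} and \eqref{eq:apriori},
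\begin{equation}\label{eq:Gi}
\EE\big[(1+N_{J_y})G_i^2\big]\le C_r\ell\, d_i .
\end{equation}
With constants $C'$ depending on $r,\delta,k$, we have $d_0\le C'$ and
\[
\cD(G_{i+1})\le C'\big(\ell^{-2}N_{J_y}+\eps^2\big)G_i^2+C'\eps^2\one_{\{\overline D_y\ge\delta\}} .
\]
Hence $d_{i+1}\le C'\ell^{-1}d_i+O(\eps^\infty)$, and the left side of \eqref{eq:Gi} is $O(\ell^{1-k})$ for $i=k$. Finally, $\one_{\cA_y^c}\le G_k^2+\one_{\{\overline D_y\ge\delta\}}$. The last term contributes $O(\eps^\infty)$ by \eqref{eq:goodfield}, the Cauchy--Schwarz inequality and $\EE N_{J_y}^2\le C_r\ell^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:drude}}\label{sec:proof}

We keep $\delta$ and $r$ fixed as above. It is enough to prove \eqref{eq:main} with $C\delta$ in place of $\delta$. Let
\[
\sigma(x)=\sum_jv_r(x-x_j),\qquad K=\frac{H-E}\eps .
\]
Commuting $b(f)$ and $\varphi(f)$ with $H$ gives, for real $f$,
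\begin{equation}\label{eq:pull}
\begin{gathered}
(1+K)\,b(f)\Psi=-\sigma(f)\Psi,\qquad 2b(f)\Psi=(1-K)\varphi(f)\Psi,\\
\langle\varphi(f)\Psi,K\varphi(f)\Psi\rangle=\eps\|f\|_2^2 .
\end{gathered}
\end{equation}

We shall also use that fields far from $\cM_r$ do not contribute to second moments. Let $G$ be a smooth cutoff in $\dist_\cX(\varphi,\cM_r)$ that vanishes near zero, and let $f\in C_c^\infty$. Then \eqref{eq:field}, \eqref{eq:apriori}, \eqref{eq:gs} and Proposition \ref{prop:field} show that
\begin{equation}\label{eq:ui}
\EE\big[G^2\varphi(f)^2\big]\le C_{r,f}\,\EE\big[G^2+\cD(G)\big]=O(\eps^\infty),
\end{equation}
uniformly over translates of $f$.

\textbf{Density:} The first identity in \eqref{eq:pull} gives $\EE\varphi(f)=-2\EE\sigma(f)$. Thus $\EE\,n\int_0^{1/n}u=-2N/L$. On $\cM_r$, the quantity $n\int_0^{1/n}u$ differs from $-2n$ by at most $\delta/2$. By Proposition \ref{prop:field} and \eqref{eq:ui}, $|N/L-n|\le\delta$ for small $\eps$.

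\textbf{Upper Bound:} We first show that, for all values of the parameters with $N\ge1$,
\begin{equation}\label{eq:CR}
\meff\le\frac12+\frac{2L}{N\eps^2}\big\|(1+K)^{-3/2}\sigma'(0)\Psi\big\|^2 .
\end{equation}
The argument is of Cram\'er--Rao type. Related lower bounds on fluctuations appear in \cite{BLL} and, for a single particle coupled to a field, in \cite{BS}.

In the symmetric representation of Section \ref{sec:prel}, let $\Omega$ be the constant function. It has positive overlap with $\Psi$. The Feynman--Kac formula, with the field integrated out, gives
\[
\frac{\langle\Omega,e^{-TH_N(a_N+a)}\Omega\rangle}{\langle\Omega,e^{-TH_N(a_N)}\Omega\rangle}=\EE_T\,e^{iaNTV},\qquad V=\frac1{NT}\sum_j\big(x_j(T)-x_j(0)\big).
\]
Here $\EE_T$ refers to independent Brownian motions with generator $\partial^2$, started uniformly on $\T$ and lifted to $\R$. They are restricted not to collide on $\T$, and are given the weight $e^A$, where
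\[
A=\frac\eps2\int_0^T\!\!\int_0^Te^{-\eps|t-s|}\int_\T\sigma_t(x)\sigma_s(x)\,dx\,ds\,dt .
\]
Since $E$ is a simple isolated eigenvalue in the $N$-particle sector, differentiating twice in $a$ yields $N/\meff=\lim_{T\to\infty}N^2T\,\EE_TV^2$.

Under Wiener measure, $V$ is a centered Gaussian of variance $2/(NT)$, independent of the paths $x_j(t)-Vt$. The absence of collisions depends only on these paths. Conditionally on them, $V$ therefore has a density proportional to $e^{-U}$ under $\EE_T$, with $U=NTV^2/4-A$. Integration by parts gives $\EE_T[V\partial_VU]=1$ and $\EE_T(\partial_VU)^2=\EE_T\partial_V^2U$. Hence $\EE_TV^2\ge1/\EE_T\partial_V^2U$, where
\[
\partial_V^2U=\frac{NT}2+\frac\eps2\int_0^T\!\!\int_0^T(t-s)^2e^{-\eps|t-s|}\int_\T\sigma_t'(x)\sigma_s'(x)\,dx\,ds\,dt .
\]
Far from the ends of $[0,T]$, the two-time expectations converge to those of the ground state. By dominated convergence and translation invariance,
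\[
N\meff\le\frac N2+\eps L\int_0^\infty t^2e^{-\eps t}\big\langle\sigma'(0)\Psi,e^{-t(H-E)}\sigma'(0)\Psi\big\rangle\,dt ,
\]
which is \eqref{eq:CR}.

To evaluate \eqref{eq:CR}, let $f=-v_\tau'$ with $0<\tau\le1$. Then $|\sigma'(0)-\sigma(f)|\le C_r\tau N_{[-2,2]}$. By \eqref{eq:pull} and $(1-K)^2/(1+K)\le1+K$,
\[
\big\|(1+K)^{-3/2}\sigma(f)\Psi\big\|^2=\frac14\big\|(1+K)^{-1/2}(1-K)\varphi(f)\Psi\big\|^2\le\frac14\EE\varphi(f)^2+\frac\eps4\|f\|_2^2 .
\]
Translation invariance gives $\EE\varphi(f)^2=\EE\,n\int_0^{1/n}|(v_\tau*\varphi)'|^2$. The expression under this expectation is a continuous quadratic form on $\cX$. On the bounded set $\cM_r$ it is at most $2nM(n)+C(\delta+\tau)$, by Lemma \ref{lem:classical}(b). We use Proposition \ref{prop:field}, \eqref{eq:ui} and \eqref{eq:apriori}, and let first $\eps\to0$ and then $\tau\to0$. This gives, uniformly in $L$,
\[
\limsup_{\eps\to0}\big\|(1+K)^{-3/2}\sigma'(0)\Psi\big\|^2\le\frac n2M(n)+C\delta .
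\]
Together with the bound on the density, \eqref{eq:CR} yields $\eps^2\meff\le M(n)+C\delta$ for small $\eps$.

\textbf{Lower Bound:} Let $\xi$ be a smooth real function on $\R/\Z$ with $\xi(t)=t$ for $|t|\le\frac14$. In \eqref{eq:var} we choose
\[
Y=\int_\T\zeta_y\,\xi(Z_y)\,dy ,
\]
which measures the total displacement of the electrons relative to the wave. Since $\int\chi'=1$,
\[
1-\partial_jY=\int_\T\chi'(x_j-y)\big(1-\zeta_y\xi'(Z_y)\big)\,dy .
\]
The bracket is bounded and vanishes on $\cA_y$. By Jensen's inequality and Proposition \ref{prop:lock},
\begin{equation}\label{eq:elpart}
\EE\sum_j(1-\partial_jY)^2\le C\int_\T\EE\big[N_{J_y}\one_{\cA_y^c}\big]dy=L\,O(\eps^\infty).
\end{equation}

For the field gradient, let $F_s=n\one_{\{D_s(u)<\delta\}}\nabla_uX_s$ and write
\[
\nabla_\varphi Y=-v_r*\int_\T F_s\,ds+\int_\T R_y\,dy,\qquad
R_y=\nabla_\varphi\big[\zeta_y\xi(Z_y)\big]+\frac1{2\ell}\int_{y-\ell}^{y+\ell}v_r*F_s\,ds .
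\]
On $\cA_y$ we have $R_y=0$, by the definition of $\Theta_y$. In general, $R_y\in L^2(\T)$ is supported in $[y-6\ell,y+6\ell]$ and has norm at most $C_r/\delta$. Therefore
\[
\EE\Big\|\int_\T R_y\,dy\Big\|_2^2\le12\ell\int_\T\EE\|R_y\|_2^2\,dy=L\,O(\eps^\infty).
\]
As $F_s$ is supported in $[s,s+1/n]$, the Cauchy--Schwarz inequality and \eqref{eq:gradX} give
\[
\Big\|v_r*\int_\T F_s\,ds\Big\|_2^2\le\frac1n\int_\T\|F_s\|_2^2\,ds\le nL\,\frac{1+C\delta}{2M(n)} .
\]
Inserting these bounds and \eqref{eq:elpart} into \eqref{eq:var}, we arrive at
\[
\frac N{2\meff}\le\eps^2nL\,\frac{1+C\delta}{2M(n)}+L\,O(\eps^\infty).
\]
Thus $\eps^2\meff\ge M(n)-C\delta$ for small $\eps$, and Theorem \ref{thm:main} is proved. \hfill\qed

\begin{proof}[Proof of Theorem \ref{thm:drude}]
The free Fermi sea with the phonon vacuum shows that $E\le-cL$ for large $L$. Completing the square in the phonon variables gives
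\[
E\ge-\mu N-L\,\EE\sigma(0)^2\ge-C_rL\,\EE N(0)^2\ge-C_rL\,(N/L)^{1/2},
\]
where we used $(\EE N(0)^2)^2\le\EE N(0)\,\EE N(0)^3$ and \eqref{eq:apriori}. Hence $N/L\ge1/C_r$. The upper bound on the mass follows from \eqref{eq:CR}, $|\sigma'(0)|\le C_rN(0)$ and \eqref{eq:apriori}. The lower bound is \eqref{eq:var} with $Y=0$.
\end{proof}

\section{Conclusions}
We have derived the mass of a sliding charge density wave from the quantum electron--phonon Hamiltonian, uniformly in the volume and at every density. The result confirms the picture of Fr\"ohlich and of Lee, Rice and Anderson: the ground state conducts perfectly, and its Drude weight is set by the inertia of the lattice distortion. Long-range order plays no role, because the position of the wave is needed only locally. We have treated spinless electrons and have removed the Debye cutoff after the adiabatic limit. Electrons with spin, and the opposite order of limits, are not addressed here.

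\appendix

\section{Classical ground states}\label{app:classical}

We prove Lemma \ref{lem:classical}. The squared eigenfunction identities and the formulas for the Lam\'e operator used below are classical, see \cite{GH}.

\subsection{The Euler--Lagrange equation}
Let $\varphi\in\cC(r,B)$ with $0\le r\le1$, and let $u=v_r*\varphi$. Since $u$ is infinitesimally bounded relative to $\partial^2$, the projections $P^W_u$ are uniformly bounded from $L^2$ to $H^2$. Hence their kernels and densities are uniformly bounded in $C^{1,1/2}$. Along a sequence $W\uparrow\R$, they converge locally uniformly to the kernel and the density $\rho$ of an operator $P$. By strong resolvent convergence, $\one(h_u<\mu)\le P\le\one(h_u\le\mu)$. Using $P_u^W$ as a trial state in \eqref{eq:cgs} and passing to the limit, we find
\[
\int f\,\big(v_r*\rho+\tfrac12\varphi\big)+\frac14\int f^2\ge0\qquad\text{for all real } f\in C_c^\infty(\R).
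\]
Therefore
\begin{equation}\label{eq:EL}
\varphi=-2v_r*\rho .
\end{equation}
Now \eqref{eq:dens} gives $\|\rho\|_\infty^2\le|\mu|+2\|\rho\|_\infty$. So $\|u\|_\infty\le C$, and then $\|\rho\|_{C^{1,1/2}}\le C$. This proves (a).

We also claim that \emph{$\mu$ is not an eigenvalue of $h_u$}. Suppose that it is, with normalized real eigenfunction $\psi$. Then $P\psi=t_0\psi$ for some $t_0\in[0,1]$. Choose normalized $\psi_W\in C_c^\infty(W)$ converging to $\psi$ in $H^2$, and let $\Pi$ be the projection onto $\psi_W$. For $t\in[0,1]$, the operator $(1-\Pi)P_u^W(1-\Pi)+t\Pi$ lies between $0$ and $1$. Its energy differs from $\E_W(u)$ by at most $4\|(h_u-\mu)\psi_W\|_2\to0$, and its density converges weakly to $\rho+(t-t_0)\psi^2$. The argument above then gives \eqref{eq:EL} with this density for every $t$, which is impossible.

The sets $\cC(r,B)$ are translation invariant. By (a), any sequence $\varphi_k\in\cC(r_k,B)$ with $r_k\to0$ has a subsequence along which $\varphi_k$ and $v_{r_k}*\varphi_k$ converge in $C^1_{\rm loc}$ to the same element of $\cC(0,B)$. To prove (b), it thus suffices to show that
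\begin{equation}\label{eq:claim}
\text{every $u\in\cC(0,B)$ is a translate of $u_n$.}
\end{equation}
For such $u$ we have $u=-2\rho$. Iterating the regularity argument shows that $u$ is smooth, with bounded derivatives of all orders.

\subsection{Reduction to at most two gaps}
For $\Im z>0$ let $g(x,z)=(h_u-z)^{-1}(x,x)$. Split $g=g_<+g_>$ according to the spectral projections $P$ and $1-P$. With primes denoting $x$-derivatives,
\begin{equation}\label{eq:g}
g'^2-2gg''+4(u-z)g^2=1 .
\end{equation}
The kernel of $\mathcal L_z=\partial^3-4(u-z)\partial-2u'$ is spanned by products of solutions of $h_u\psi=z\psi$. Each Weyl solution decays at one end of $\R$ and is unbounded at the other. The bounded elements of the kernel are therefore the multiples of $g$.

If $F$ is a product of two solutions at energy $t$, then $\mathcal L_zF=4(z-t)F'$. The eigenfunction expansion of $g_<$ thus gives $\mathcal L_zg_<=-4\rho'$. Since $\mathcal L_z1=-2u'=4\rho'$, the bounded function $1+g_<$ is a multiple of $g$, and so is $1-g_>=1+g_<-g$. Consequently,
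\begin{equation}\label{eq:ratio}
\frac{g(x,z)}{g(0,z)}=\frac{1+g_<(x,z)}{1+g_<(0,z)}=\frac{1-g_>(x,z)}{1-g_>(0,z)} .
\end{equation}

On $(\mu,\infty)$, the function $1+g_<(x,\cdot)$ is real and non-decreasing, with limit $1$. It is therefore negative exactly on a possibly empty interval $(\mu,\lambda_+(x))$. Similarly, on $(-\infty,\mu)$ the function $1-g_>(x,\cdot)$ is negative exactly on an interval $(\lambda_-(x),\mu)$. Put
\begin{equation}\label{eq:p}
p(x,z)=(z-\lambda_-(x))(z-\lambda_+(x)),\qquad\text{so that}\quad p(x,\mu)\le0 .
\end{equation}
Since $g_<$ and $g_>$ have non-negative imaginary part, the argument of \eqref{eq:ratio} is a bounded harmonic function of $z$. Its boundary values agree almost everywhere with those of $\arg(p(x,z)/p(0,z))$. Both ratios tend to $1$ as $z\to-\infty$, so they coincide. Hence $g(x,z)=c(z)p(x,z)$. In particular, the coefficients of $p$ are smooth and bounded in $x$, and \eqref{eq:g} shows that
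\begin{equation}\label{eq:Q}
c(z)^{-2}=p'^2-2pp''+4(u-z)p^2=:-4Q(z),
\end{equation}
with $Q$ a real monic polynomial of degree five, independent of $x$.

Let $\mathcal H\subset\cC(0,B)$ be the compact set of locally uniform limits of translates of $u$. The representation $g=cp$, with the same $c$, and the inequality in \eqref{eq:p} hold for all elements of $\mathcal H$.

\subsection{The Lam\'e potential}
Choose the elliptic modulus $k$ such that the complete integrals satisfy $\mathsf K'/\mathsf K=2\pi n$, and let $\beta=\mathsf K'/\pi$. The elliptic functions $\rho_n$ and $\beta^2\dn^2(\beta x,k)$ have periods $1/n$ and $2\pi i$ and the same principal parts, so they differ by a constant. Thus $u_n$ is the one-gap Lam\'e potential with $e_2-e_0=\beta^2$ and $e_2-e_1=\beta^2k^2$. Its diagonal Green function is
\[
g_n(x,z)=c_n(z)(z-\lambda_n(x)),\qquad c_n^{-2}=-4Q_n,\qquad\lambda_n(x)=e_0+\beta^2\dn^2(\beta x,k).
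\]
The measure $\nu(dt)=(2\pi)^{-1}Q_n(t)^{-1/2}dt$ on $[e_0,e_1]$ has mass $\mathsf K'/(\pi\beta)=1$. The spectral measure of the lower band at $x$ is $(\lambda_n(x)-t)\nu(dt)$. The density of this band is therefore $\lambda_n$ plus a constant. It has mean $n$, so it equals $\rho_n$. Moreover,
\[
1+g_{n,<}=\phi\,g_n,\qquad1-g_{n,>}=(\phi-1)g_n,\qquad\text{where}\quad\phi(z):=\frac1{c_n(z)}\int\frac{\nu(dt)}{z-t}.
\]

Fix $x$ with $e_1<\lambda_n(x)<e_2$. The function $1+g_{n,<}$ is increasing on $(e_1,\infty)$, the function $1-g_{n,>}$ is decreasing on $(-\infty,e_2)$, and both vanish at $\lambda_n(x)$. Also, $g_n$ is positive below $e_0$, increasing in the gap, and lies in $i\R_+$ in the interior of $\Sigma$. It follows that $\phi$ is continuous on the closed upper half-plane, and that
\begin{equation}\label{eq:signs}
\begin{aligned}
&\phi>1\ \text{ on }(-\infty,e_0),&\qquad&\phi\in1-i\R_+\ \text{ on }(e_0,e_1),\\
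&0<\phi<1\ \text{ on }(e_1,e_2),&&\phi\in-i\R_+\ \text{ on }(e_2,\infty),
\end{aligned}
\end{equation}
where $\R_+=(0,\infty)$. Definition \eqref{eq:mu} reads $\mu=e_1+\int_{e_1}^{e_2}\phi$. In particular, $e_1<\mu<e_2$.

Near infinity, $\phi$ is given by a convergent Laurent series in $s=\sqrt{-z}$. From $g_n=\frac1{2s}-\frac{u_n}{4s^3}+O(s^{-5})$, $g_{n,<}=\rho_ns^{-2}+O(s^{-4})$ and $u_n=-2\rho_n$, we get $\phi=2s+O(s^{-3})$.

\subsection{Comparison of the energies}
Choose a translation ergodic probability measure on $\mathcal H$, and denote averages by a bar. Let $\mathcal N$ be the integrated density of states and $w(z)=\overline{1/(2g(0,z))}$. We use the following standard facts \cite{JM,Kot}. The function $\mathcal N$ is continuous, $\Re w\ge0$ is the Lyapunov exponent, and
\[
\frac{dw}{dz}=-\overline{g(0,z)}=-\int\frac{d\mathcal N(t)}{t-z},\qquad \Im w(t+i0)=-\pi\mathcal N(t).
\]
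In our case $(dw/dz)^2=-\bar p^{\,2}/(4Q)$ is rational, and $dw/dz$ has no poles because $\mathcal N$ is continuous. Hence $w$ is continuous up to the real axis. Also, the usual expansion obtained from the Riccati equation,
\[
w=s+\frac{\bar u}{2s}-\frac{\overline{u^2}}{8s^3}+O(s^{-5}),
\]
is a convergent Laurent series near infinity.

Let $w_n$ and $\mathcal N_n$ be the same objects for $u_n$, and put $\vartheta=\frac14\big(\overline{u^2}-\overline{u_n^2}\big)$. Then $\phi\,(w-w_n)=\bar u-\bar u_n+\vartheta/z+O(z^{-2})$. We integrate this function around a large half-disc and take imaginary parts. Since $\Re w_n=0$ on $\Sigma$, this gives
\[
\vartheta=\frac1\pi\int_\Sigma|\Im\phi|\,\Re w\,dt+\int_\R\Re\phi\,(\mathcal N-\mathcal N_n)\,dt .
\]
Almost surely, $\F_W/|W|$ converges as $W\uparrow\R$ to $\mathsf f=-\int_{-\infty}^\mu\mathcal N+\frac14\overline{u^2}$. Let $\mathsf f_n$ be the corresponding limit for $u_n$. Using \eqref{eq:signs} and $\int_{e_1}^{e_2}(\phi-\one_{t<\mu})\,dt=0$, we obtain
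\begin{multline}\label{eq:trace}
\mathsf f-\mathsf f_n=\frac1\pi\int_\Sigma|\Im\phi|\,\Re w\,dt+\int_{-\infty}^{e_0}(\phi-1)\,\mathcal N\,dt\\
+\int_{e_1}^{e_2}\big(\phi(t)-\one_{t<\mu}\big)\big(\mathcal N(t)-\mathcal N(\mu)\big)\,dt .
\end{multline}
All three integrands are non-negative.

On the other hand, we may choose $f$ in \eqref{eq:cgs} so as to replace the field by $u_n$, except within distance $3$ of $\partial W$. Together with \eqref{eq:dens}, this shows that $\F_W\le\F_W(u_n)+C(1+B)$ on $\mathcal H$. So $\mathsf f\le\mathsf f_n$, and all terms in \eqref{eq:trace} vanish.

Thus $\Re w=0$ on $\Sigma$, and $\mathcal N$ is locally constant outside $\Sigma$. Hence $Q\ge0$ on $\Sigma$ and $Q\le0$ on $\R\setminus\Sigma$, which forces $Q(z)=(z-t_*)^2Q_n(z)$ for some real $t_*$. Comparing signs as $z\to-\infty$, we conclude that on all of $\mathcal H$, and in particular for $u$ itself,
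\begin{equation}\label{eq:gfinal}
g(x,z)=c_n(z)\,\frac{p(x,z)}{z-t_*}.
\end{equation}

\subsection{Absence of defects}
Suppose first that $p(\cdot,t_*)\equiv0$. Then $g=c_n(z)(z-\lambda(x))$ with $\lambda$ bounded, and \eqref{eq:g} gives
\[
u=e_0+e_1+e_2-2\lambda,\qquad\lambda'^2=-4Q_n(\lambda),\qquad\lambda''=-2Q_n'(\lambda).
\]
The only bounded solutions of the last two equations are the translates of $\lambda_n$. So $u$ is a translate of $u_n$.

Otherwise, \eqref{eq:gfinal} shows that the spectral measure at $x$ has an atom at $t_*$, whose mass is a fixed non-zero multiple of $p(x,t_*)$. Then $t_*$ is an eigenvalue of $h_u$, and $p(x,t_*)\to0$ as $x\to\infty$. A limit of translates of $u$ towards $+\infty$ falls under the first case, so its polynomial is $(z-t_*)(z-\lambda_n(x-X))$ for some $X$. Since $\mu-\lambda_n$ takes both signs, the inequality in \eqref{eq:p} forces $t_*=\mu$. But $\mu$ is not an eigenvalue of $h_u$. This proves \eqref{eq:claim}, and with it Lemma \ref{lem:classical}. \hfill\qed

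\section{The Fermi sea in a slowly deformed wave}\label{app:static}

\begin{proof}[Proof of Lemma \ref{lem:static}]
We may take $y=0$. Choose the endpoints $x_\pm$ of $W$ with $\pm x_\pm\in[3\ell,3\ell+1/n]$ in such a way that $|u-u_n(\cdot-x_\pm)|\le2\delta$ within distance $1/\delta$ of $\pm3\ell$. Let $\kappa=\frac12\dist(\mu,\Sigma)$.

Suppose that the spectral bound fails along a sequence with $\delta\to0$. Normalize the corresponding eigenfunctions to have maximum modulus $1$, and translate a point where this is attained to the origin. Along a subsequence, the potentials converge locally uniformly to a translate of $u_n$, and the eigenfunctions converge to a bounded non-zero solution at an energy outside $\Sigma$. This solution is defined either on $\R$ or on a half-line. In the second case it vanishes at the endpoint, about which the limiting potential is even, and we extend it to $\R$ by odd reflection. A bounded non-zero solution on $\R$ exists only at energies in $\Sigma$, a contradiction.

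For the second bound, take $\ell_0\in n^{-1}\mathbb N$, and for $|s|\le\ell$ define
\[
\mathcal P(s)=\int_W\chi_0(x-s)\rho_u^W(x)\,dx,\qquad
T(s)=\det\big(1+(e^{2\pi i\chi_0(\cdot-s)}-1)P^W_u\big).
\]
The determinant is the expectation of $\exp(2\pi i\sum_j\chi_0(x_j-s))$ in $\Xi$. By \eqref{eq:variance} and \eqref{eq:dens},
\begin{equation}\label{eq:T}
\big|T(s)-e^{2\pi i\mathcal P(s)}\big|\le C/\ell_0 .
\end{equation}
By the Fredholm expansion, $T(s)$ depends only on the kernel of $P_u^W$ on $[s-\ell_0,s+\ell_0]^2$, and it does so continuously in the uniform norm. Let $T_n(s)$ be the same determinant with $P_u^W$ replaced by $\one(h_{u_n}\le\mu)$. It has period $1/n$.

Consider any sequence of $u,\ell,s$ with $\delta\to0$ and $X_s(u)\to X$. Then $u(s+\cdot)\to u_n(\cdot-X)$ locally uniformly, and $\dist(s,\partial W)\to\infty$. Since $\mu\notin\Sigma$, strong resolvent convergence and equicontinuity give locally uniform convergence of the translated kernels, as in Appendix \ref{app:classical}. For fixed $\ell_0$ it follows that
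\begin{equation}\label{eq:Tn}
T(s)=T_n(-X_s(u))+o(1)\qquad(\delta\to0),
\end{equation}
uniformly in $u$, $\ell$ and $s$.

Next apply \eqref{eq:T} to $u=u_n$ and let $W\uparrow\R$. Since $2\ell_0$ is a multiple of the period, $\mathcal P(s)-\mathcal P(0)\to-ns$. Let $\theta_*$ be a limit point of $\mathcal P(0)$ modulo $1$. Then $|T_n(s)-e^{2\pi i(\theta_*-ns)}|\le C/\ell_0$ for all $s$. We combine this with \eqref{eq:T} and \eqref{eq:Tn}, choosing first $\ell_0$ large and then $\delta_0\le1/\ell_0$ small. For general $u$ this gives
\[
|\mathcal P(s)-\theta_*-nX_s(u)|_\Z\le\frac1{20}\qquad\text{for }|s|\le\ell .
\]
With $X_s$ lifted continuously, the nearest integer does not depend on $s$. Averaging over $s\in[-\ell,\ell]$ completes the proof.
\end{proof}

\end{document}
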